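# On the Conversion of Phase Separation into Stripes and Superconductivity by Coulomb Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional lattice models that phase separate are analyzed rigorously in the presence of a $1/r$ repulsion of strength $V_c$, at finite hopping and in the bulk limit. Throughout the region of complete phase separation of the t-J and t-U-V models, a weak repulsion moves the charge fluctuations to wave vectors of order $V_c^{1/2}$. The pair condensate and the superfluid stiffness are at most of order $V_c^{1/2}$. For the half-filled t-U-V model the limiting pattern is determined exactly: it consists of straight stripes, whose width, energy and structure factor are obtained. Superconductivity does not always lose, however. In a model of local pairs, a finite $V_c$ turns a completely separated ground state into a superconductor with true long-range order.

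---

Charge inhomogeneity accompanies superconductivity in several cuprates. Oxygen-doped La$_2$CuO$_4$ separates into two phases, while related compounds order in stripes [1]. Simple electronic models also segregate when their short-range attraction is strong [2]. Since macroscopic segregation is incompatible with the Coulomb force, Emery and Kivelson proposed that superconductivity develops from frustrated phase separation [3].

Does a $1/r$ term, then, make the separated region superconducting? Haas, Dagotto, Nazarenko and Riera [4], following Refs. [5,6], concluded that charge-density waves prevail instead, and suggested that this is general. Their evidence came from t-J clusters of up to 16 sites, and from a mean-field treatment of the t-U-V model with the repulsion truncated at four lattice spacings. Later numerical work found that Coulomb forces can enhance pairing on finite systems [7]. Continuum theories predict domains whose size balances surface and electrostatic energies [8]. The published proofs of stripe formation that we know concern classical systems [9]. The closest is Reggiani's recent theorem for continuum energies with Yukawa repulsion [10].

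Here the question is addressed by proofs for quantum models in the bulk limit. There are three results.

- **(A)** At weak $V_c$, charge modulation prevails in the whole completely separated region, at every rational density and against every pairing symmetry.
- **(B)** In the half-filled t-U-V model this modulation consists of stripes. No ansatz and no expansion in the hopping are used.
- **(C)** The conclusion of Ref. [4] is not general. In a local-pair model the $1/r$ term extends the superconducting range of the attraction by an arbitrarily large factor.

We use an $L\times L$ torus and a rational density $\rho$. The size $L$ runs through the factorials, so that any periodic pattern eventually fits. With $K_0$ the modified Bessel function, define
$$
w_a(r)=\frac2\pi\int_a^\infty K_0(mr)\,dm,\qquad \hat w_a(k)=\sum_{x\in\mathbb Z^2\setminus0}w_a(|x|)e^{ik\cdot x}.
$$
Then $w_0=1/r$, and $w_a$ is this potential cut off exponentially at distance $1/a$. As in Ref. [4], the repulsion on a finite torus is cut off at the size of the system:
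$$
H=H_0+H_C,\qquad H_C=\frac{V_c}{2L^2}\sum_k\hat w_{1/L}(k)\Big|\sum_x(n_x-\rho)e^{ik\cdot x}\Big|^2. \tag{1}
$$
Below, $c$ and $C$ denote positive constants independent of $L$ and $V_c$. For $k\in[-\pi,\pi]^2$ and $0<a<b\le1$,
$$
\hat w_a(k)=4\int_a^\infty\frac{dm}{k^2+m^2}+\delta_a(k),\qquad|\delta_a|\le C,\qquad|\delta_a-\delta_b|\le Cb(1+|\ln b|). \tag{2}
$$
To see this, take $m\le1$ and remove from $K_0(mr)$ its singular part with a smooth bump supported in $r<1$. The removed part, and the third derivatives of what remains, have $L^1$ norm at most $C(1+|\ln m|)$. By Poisson summation the lattice transform equals $2\pi/(k^2+m^2)$ within that error. Now integrate over $m$; the range $m>1$ contributes a bounded amount.

The short-range Hamiltonians are
$$
H_0=T+J\sum_{\langle xy\rangle}\Big(\mathbf S_x\cdot\mathbf S_y-\tfrac14n_xn_y\Big), \tag{3}
$$
$$
H_0=T+U\sum_xn_{x\uparrow}n_{x\downarrow}-W\sum_{\langle xy\rangle}n_xn_y, \tag{4}
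$$
where $T=-t\sum_{\langle xy\rangle\alpha}(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.})$ and $t>0$. Double occupancy is excluded in the t-J model (3). In the t-U-V model (4) we take $W=-V>0$ and $U<4W$.

Write $n_x=q(1+u_x)$, with $q=1/2$ in (3) and $q=1$ in (4). Empty and full sites then have $u_x=-1$ and $+1$. We assume $\bar u=\rho/q-1\in(-1,1)$. A bond $b$ is a *defect* unless its ends are both empty or both full. Let $d_b$ be the corresponding projector, and set $D=\sum_bd_b$.

Finally, let $\Omega=H_0-\mu N$, with $\mu$ chosen so that the lowest value of $\Omega$ on the full lattice is zero. The system is *completely separated* at $V_c=0$ if $\Omega\ge-o(L^2)$. This says that no state has a lower energy density than a mixture of the empty and full phases.

We begin with the atomic limit $t=0$, where we claim
$$
\Omega\ge\tau_0D,\qquad\tau_0>0. \tag{5}
$$
For the t-U-V model, $\mu=U/2-4W$ and $\Omega=\sum_b\omega_b$, with
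$$
\omega_{xy}=T_{xy}+\frac W2(u_x-u_y)^2+\Big(\frac W2-\frac U8\Big)(2-u_x^2-u_y^2). \tag{6}
$$
Hence $\tau_0=\min(2W,\,W-U/8,\,W-U/4)$.

The t-J model is harder, because its full phase is the Heisenberg antiferromagnet, whose energy $-\varepsilon JL^2$ is not known exactly. Set $J=1$. We first bound $\varepsilon$ with a commuting-gate state of the type used in Ref. [11]. Rotating one sublattice gives $4\mathbf S_a\cdot\mathbf S_b=-X_aX_b+Y_aY_b-Z_aZ_b$ in Pauli matrices, with $a$ even and $b$ odd. In the state $\exp(-i\theta\sum_{\langle ab\rangle}Y_aX_b)|{\uparrow\cdots\uparrow}\rangle$,
$$
\langle X_aX_b\rangle=-\langle Y_aY_b\rangle=\sin2\theta\cos^32\theta,\qquad\langle Z_aZ_b\rangle=\cos^62\theta .
$$
Choosing $\cos2\theta=24/25$ gives $\varepsilon\ge1.1391>41/36$.

At $t=0$ the occupations are classical, and we may put dummy spins on empty sites. Each bond then reads $-\sum_i(n_xA^i_x)(n_yA^i_y)$, with the real matrices $A^i=S^x,iS^y,S^z,\frac12$. The model is therefore reflection positive across lines that cut bonds.

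Tile the torus with $2\times2$ cells. The zero-temperature limit of the chessboard estimate [12] states that the ground energy of any occupation pattern is at least the sum over cells of the energy per cell of the periodic pattern obtained by repeatedly reflecting that cell.

To bound these periodic patterns, use Anderson's inequality [13]. The $z$ bonds joining an electron to occupied neighbors have total energy at least $-(z+1)/2$, so each electron contributes at least $-(z+1)/4$. Empty and full cells contribute exactly zero to $\Omega$. The others give:

| Electrons in the cell | Values of $z$ | Lower bound on $\Omega$ per cell | Defects inside the cell |
|---|---|---|---|
| one | 2 | $\varepsilon-3/4$ | 2 |
| two, diagonal | 2, 2 | $2\varepsilon-3/2$ | 4 |
| two, adjacent | 3, 3 | $2\varepsilon-2$ | 2 |
| three | 4, 3, 3 | $3\varepsilon-13/4$ | 2 |

Every row costs at least $1/12$ per defect. Each bond lies inside a cell for exactly one of two tilings shifted by $(1,1)$. Averaging the two bounds proves (5) with $\tau_0=J/24$.

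Now restore the hopping. Let $t_*$ be the supremum of the values of $t$ with complete separation. For $t<t_*$, pick such a value $t'>t$. Since $\Omega(t)=(t/t')\Omega(t')+(1-t/t')\Omega(0)$,
$$
\Omega\ge\tau D-o(L^2),\qquad\tau=(1-t/t')\tau_0>0. \tag{7}
$$
Defects thus have a positive cost up to the exact phase boundary.

This region is not empty. In the t-J model $T\ge-tD$, so $J>24t$ suffices. Numerical work places the true threshold near $J=3.4t$ [14], but we do not use that value. In the t-U-V model, diagonalizing (6) shows that $\omega_b\ge0$ if $t\le W-U/8$ and $2t^2\le W(W-U/4)$. At $U=0$, the case studied in Ref. [4], this covers all $W>\sqrt2\,t$.

The competing orders are measured by
$$
S(k)=L^{-4}\Big\langle\Big|\sum_xu_xe^{ik\cdot x}\Big|^2\Big\rangle,\qquad P=L^{-4}\langle O^\dagger O\rangle,\qquad O=\sum_xe^{ip\cdot x}\Delta_x .
$$
Here $p$ is arbitrary, and the $\Delta_x$ are translates of any fixed local operator that removes two electrons. Let $\Delta e=\langle\Omega+H_C\rangle/L^2$ be the energy per site above the separated state of $H_0$.

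**Result A.** *Let $t<t_*$. For all small $V_c>0$, all sufficiently large $L$ and all $A\ge1$, every ground state satisfies*
$$
c\sqrt{V_c}\le\Delta e\le C\sqrt{V_c},\qquad P\le C\sqrt{V_c}, \tag{8}
$$
$$
\sum_{\sqrt{V_c}/A\le|k|\le A\sqrt{V_c}}S(k)\ge1-\bar u^2-\frac CA-C\sqrt{V_c}. \tag{9}
$$
*The superfluid stiffness is also at most $C\sqrt{V_c}$. At $V_c=0$, $P\to0$ as $L\to\infty$.*

The number $1-\bar u^2$ is the largest possible weight at $k\neq0$, so the modulation has full amplitude.

For the proof, consider full and empty stripes of period $\ell$ and density $\rho$. In the t-J model, give the electrons the restriction of the Heisenberg ground state, averaged over lattice symmetries. Each defect then costs $\varepsilon J/4$ in (3), or $2W$ in (4). By (2), $\Delta e\le C/\ell+CV_c\ell$, and $\ell\sim V_c^{-1/2}$ gives the upper bound on $\Delta e$.

For $k\ne0$, Eq. (2) gives $\hat w_{1/L}(k)\ge5/|k|-C$, since $|k|\ge2\pi/L$. Combining this with (7) and the upper bound,
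$$
d\equiv\frac{\langle D\rangle}{L^2}\le C\sqrt{V_c},\qquad\sum_{k\ne0}\frac{S(k)}{|k|}\le\frac C{\sqrt{V_c}}. \tag{10}
$$
The second inequality bounds the weight at $0<|k|<\sqrt{V_c}/A$ by $C/A$.

If $u_x\neq u_{x+z}$, every path between these sites contains a defect. Hence $\sum_kS(k)(1-\cos k\cdot z)\le C|z|d$. Averaging $z$ over a square of side $C/k_0$ shows that the weight at $|k|>k_0$ is at most $Cd/k_0$. The total weight at $k\neq0$ is at least $1-\bar u^2-d$, and (9) follows. Taking $A$ large and fixed in (9) gives $\langle H_C\rangle\ge c\sqrt{V_c}L^2$, which is the lower bound on $\Delta e$.

To bound $P$, enclose the support of $\Delta_x$ in a connected set of at least three sites. Let $\Pi_x$ project on the states in which this set is entirely empty or entirely full. Then $\Pi_x\Delta_x\Pi_x=0$, and $\langle1-\Pi_x\rangle\le Cd$ on average over $x$. Thus $O=O_1+O_2$, where
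$$
O_1=\sum_xe^{ip\cdot x}\Pi_x\Delta_x(1-\Pi_x),\qquad O_2=\sum_xe^{ip\cdot x}(1-\Pi_x)\Delta_x .
$$
By the Schwarz inequality, $\langle O_1^\dagger O_1\rangle$ and $\langle O_2O_2^\dagger\rangle$ are at most $CdL^4$. By locality, $\|[O_2^\dagger,O_2]\|\le CL^2$. Therefore $P\le Cd+C/L^2$. At $V_c=0$, a trial state with a single domain gives $d\to0$, and so $P\to0$.

The stiffness is bounded by a constant times the kinetic energy per site [15], which is at most $2td$ in magnitude. This proves Result A.

To identify the pattern we turn to the half-filled t-U-V model. For a unit vector $\nu$, let $Q^\nu_R$ be the centered square of side $R$ with two sides normal to $\nu$. Put $\chi_\nu(x)={\rm sign}(\nu\cdot x)$, with ${\rm sign}\,0=1$. Let $E(\nu,R)$ be the lowest value of $\sum\omega_b$ over the bonds touching this square, among states with $u=\chi_\nu$ outside it. The smallest tension of a quantum domain wall is
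$$
\sigma=\liminf_{R\to\infty}\,\inf_\nu\frac{E(\nu,R)}R\le2W .
$$
It depends only on $t$, $U$ and $W$.

**Result B.** *Let $\rho=1$ and $t<t_*$ in model (4). Then $\sigma>0$. Set*
$$
\beta=\frac{7\zeta(3)}{\pi^2},\qquad\ell_*=\sqrt{\frac{\sigma}{\beta V_c}} .
$$
*As $L\to\infty$ and then $V_c\to0$, the following hold for any choice of ground states.*

1. *$\Delta e/\sqrt{V_c}\to2\sqrt{\beta\sigma}$.*
2. *The distribution of $|k|\ell_*/\pi$ under the weights $S(k)$ converges to $\sum_{n\ {\rm odd}}\frac8{\pi^2n^2}\delta_n$.*
3. *Fix $A$ and $\eta>0$. Measure the occupations in a randomly centered disk of radius $A\ell_*$. With probability tending to one they agree, except on a fraction $\eta$ of the sites, with a pattern of parallel full and empty stripes of width $\ell_*$.*

In the proof, lengths are measured in units of $\lambda=\lceil V_c^{-1/2}\rceil$. Stripes of width $h$ have weight $8/\pi^2n^2$ at $|k|=n\pi/h$ for odd $n$. Their Coulomb energy per site, multiplied by $\lambda$, therefore tends to $\pi\sum S/|k|=\beta h$. We will often use $-Cd_b\le\omega_b\le Cd_b$.

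First we construct a trial state. Fix $h>0$ and $\sigma'>\max(\sigma,0)$. Choose a large $R$ and a direction $\nu$ with $E(\nu,R)\le\sigma'R$. For a large integer $M$ there are $M$-periodic stripes with width $h+O(1/M)$ and normal within $1/R$ of $\nu$.

Along their walls place disjoint lattice translates of the minimizer in $Q_R^\nu$, separated by $O(1)$ sites. Use the inverted minimizer on walls of the opposite orientation. Each copy may be taken to have a definite particle number. Its surroundings differ from $\chi_\nu$ on only $O(1)$ adjacent sites, so the walls cost at most $\sigma'+O(1/R)$ per unit length.

At fixed $M$ and $R$, the excess charge per period is $O(\lambda)$. Cancel it with a compact droplet inside a stripe. This costs $O(\sqrt\lambda)$, which is negligible against the wall energy of order $\lambda$.

The mean density is now periodic and neutral, and converges in $L^2$ to the stripes, so its rescaled Coulomb energy converges too. The density fluctuations have finite range and contribute only $O(V_c)$ per site. Letting $\lambda$, then $M$, then $R$ grow gives
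$$
\limsup\lambda\,\Delta e\le\sigma'/h+\beta h. \tag{11}
$$
With (8), this forces $\sigma>0$. Optimizing gives $\limsup\lambda\Delta e\le2\sqrt{\beta\sigma}$.

For the lower bound we need a local form of (7). For any lattice rectangle $B$ and any state of definite total particle number,
$$
\sum_{b\subset B}\langle\omega_b\rangle\ge-C\sum_{b\ {\rm touching}\ \partial B}\langle d_b\rangle , \tag{12}
$$
where $\partial B$ is the outer layer of sites. Indeed, measure the occupations on $\partial B$. This changes the left side by at most the amount on the right. For each outcome, tile a large torus with independent mirror images of the resulting state on $B$. A bond between copies joins two equal occupations, so it costs nothing unless both are single. Such sites already belong to defects counted on the right. Applying $\Omega\ge-o(L^2)$ to the tiled state gives (12).

Next we pass to a continuum limit. Take any sequence $V_c\to0$, with $L$ growing fast enough that (10) holds and $L/\lambda\to\infty$. Divide the torus into blocks of $\lfloor\sqrt\lambda\rfloor$ sites on a side, and measure the electron number in each block. The distribution of occupations is unchanged. In $\Omega$ only the hopping between blocks is affected. For a suitable position of the grid the change is at most $C\langle D\rangle/\sqrt\lambda$, which is negligible.

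Choose the origin uniformly at random. In the state conditioned on the outcome, define the measures
$$
\mathcal E_\lambda=\frac1\lambda\sum_b\langle\omega_b\rangle\,\delta_{b/\lambda},\qquad\mathcal D_\lambda=\frac1\lambda\sum_b\langle d_b\rangle\,\delta_{b/\lambda}.
$$
Let $u_\lambda$ be a rescaled configuration sampled from that state. By (10), the expected masses of these measures and the expected variation of $u_\lambda$ are locally bounded. By compactness and Skorokhod's theorem we may pass to a subsequence along which, almost surely,
$$
u_\lambda\to u\ \text{ in }L^1_{\rm loc},\qquad\mathcal E_\lambda\to\mathcal E,\qquad\mathcal D_\lambda\to\mathcal D .
$$
The limit $u$ is a stationary random field with values $\pm1$. Let $\mathcal P$ be the length measure on its walls, and $p_w<\infty$ the mean wall length per unit area. The conditional mean $\langle u_x\rangle$ has the same block sums as $u_\lambda$, so it converges weakly to the same $u$.

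We claim that, almost surely,
$$
\mathcal E\ge\sigma\mathcal P. \tag{13}
$$
Equation (12), applied to rectangles whose boundary carries no $\mathcal D$-mass, gives $\mathcal E\ge0$. It remains to bound the density $d\mathcal E/d\mathcal P$, for which we adapt the blow-up method [16]. At $\mathcal P$-almost every point, taken as origin, there is a normal $\nu$ such that, as $r\to0$,
$$
\int_{Q_r^\nu}|u-\chi_\nu|=o(r^2),\qquad\frac{\mathcal E(Q^\nu_r)}r\to\frac{d\mathcal E}{d\mathcal P},\qquad\frac{\mathcal D(Q^\nu_r)}r\to\vartheta<\infty .
$$
The probability that $u_x\ne\chi_\nu(x)$ is at most $1-\chi_\nu(x)\langle u_x\rangle$. By weak convergence, the expected number of such mismatches in the square is $\lambda^2o(r^2)$.

The frame $Q_r^\nu\setminus Q^\nu_{(1-\eta)r}$ contains of order $\eta r\lambda$ disjoint rings, each four sites wide. One of them has at most $\lambda\,o(r)/\eta$ expected mismatches. Keep the reduced state inside the middle of that ring, and impose $\chi_\nu$ outside. The result is admissible for $E(\nu,r\lambda)$, and
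$$
\frac{E(\nu,r\lambda)}\lambda\le\mathcal E_\lambda(Q_r^\nu)+C\mathcal D_\lambda({\rm frame})+\frac{o(r)}\eta+C\eta r+\frac C\lambda .
$$
The second, third and fourth terms account for the discarded bonds, the cut, and the straight wall inserted in the frame. Let $\lambda\to\infty$, divide by $r$, and let $r\to0$ through values for which the boundaries carry no $\mathcal D$-mass. We obtain $\sigma\le d\mathcal E/d\mathcal P+C\eta(1+\vartheta)$. Since $\eta$ is arbitrary, (13) follows.

Apply Fatou's lemma on the unit square. This is allowed by (12), because the boundary term there has expectation $O(1/\lambda)$. It gives $\liminf\lambda\langle\Omega\rangle/L^2\ge\sigma p_w$.

The two-point functions converge, so the rescaled $S(k)$ converges weakly to the spectral measure $S$ of $u$. Equation (2) and Fatou's lemma in $m$, together with (11), now yield
$$
\sigma p_w+2\int_0^\infty F(m)\,dm\le\liminf\lambda\Delta e\le2\sqrt{\beta\sigma},\qquad F(m)=\int\frac{dS(k)}{k^2+m^2}. \tag{14}
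$$
In particular $p_w>0$, since otherwise $u$ is constant and the integral diverges.

We now use Reggiani's theorem (Ref. [10], Theorem 3.1). It states that for every square torus $\mathbb T$, every $\pm1$-valued $v$ of finite wall length, and all $m,h>0$,
$$
\frac{\langle v,(m^2-\nabla^2)^{-1}v\rangle}{|\mathbb T|}+\frac{2(\sinh mh-mh)}{m^3(1+\cosh mh)}\,\frac{\text{wall length}}{|\mathbb T|}\ge\frac{\tanh^2(mh/2)}{m^2}. \tag{15}
$$
The right side is the value of the left side for stripes of width $h$.

Apply (15) to large squares cut from $u$ and take expectations. The seams are negligible because the Yukawa kernel is integrable. Choosing $h=1/p_w$ gives $F(m)\ge F_h(m)$ for every $m$, where $F_h$ is the stripe value. The left side of (14) is then at least $\sigma/h+\beta h\ge2\sqrt{\beta\sigma}$.

All these inequalities are therefore equalities. This proves statement 1, and shows that $h=\sqrt{\sigma/\beta}$ and $F=F_h$. Since $F$ is the Stieltjes transform of the distribution of $k^2$, it determines that distribution. This proves statement 2.

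For statement 3 we use a rigidity argument similar to one in Ref. [10]. The probability that $u(0)\ne u(re)$, averaged over unit vectors $e$, depends only on the distribution of $|k|$. It thus has its stripe value, $2r/\pi h$ for $r\le h$. This is additive in $r$. Consequently, almost no collinear triple spanning less than $h$ carries the signs $+-+$ or $-+-$.

In a disk of diameter $h$ both phases are then convex up to null sets, so the disk meets at most one wall, which is straight. The walls are therefore parallel lines at least $h$ apart. Their mean density is $1/h$, so by stationarity all spacings equal $h$. Every subsequential limit is thus a stripe pattern, and Result B is proved.

Results A and B might suggest that a $1/r$ term can never make a separated state superconducting. To show that it can, consider electrons bound into on-site pairs $b_x=c_{x\downarrow}c_{x\uparrow}$ [17], at half filling, with $u_x=n_x-1=\pm1$:
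$$
H_0=-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+{\rm h.c.})-\frac g2\sum_x\sum_{z\ne0}w_\kappa(|z|)\,u_xu_{x+z}. \tag{16}
$$
The attraction decays exponentially, with a fixed range $1/\kappa\ge4$. Take $O=\sum_xb_x$.

**Result C.** *There are absolute constants $C_1,\eta_0>0$ with the following properties.*

1. *If $g>C_1\kappa t$, model (16) is completely separated at $V_c=0$, and Result A holds for it.*
2. *If $V_c\ge g$ and $V_c-g+g\kappa^{1/3}\le\eta_0t$, the ground state has $\liminf_{L\to\infty}P\ge0.01$.*

Hence, for small $\kappa$ and any $g$ with
$$
C_1\kappa<g/t<\eta_0\kappa^{-1/3}, \tag{17}
$$
there is no condensate without the Coulomb force, and there is one on an interval of $V_c$. The ratio of the endpoints in (17) diverges as $\kappa\to0$.

To prove statement 1, let $D_z$ count the sites with $u_x\ne u_{x+z}$. After subtracting the energy of the empty lattice, $H_0$ becomes $\Omega=T+g\sum_zw_\kappa(|z|)D_z$, where the pair hopping obeys $T\ge-tD$. For a lattice unit vector $e$ we have $D_e\le D_z+D_{z-e}$. Sum this over $2\le|z|\le1/\kappa$. There are at least $c/\kappa^2$ terms, and in each both couplings are at least $c\kappa$. Thus $\Omega\ge(cg/\kappa-t)D$. Since $\sum_z|z|w_\kappa<\infty$, walls have finite cost, and the proof of Result A applies unchanged.

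For statement 2 we extend the method of Kennedy, Lieb and Shastry [18] to a nonsummable interaction. Set $2t=1$ and $\eta=V_c-g+g\kappa^{1/3}$. Use pseudospins $b_x=s^1_x-is^2_x$ and $u_x=2s_x^3$, and allow all particle numbers. Then
$$
H=-\sum_{\langle xy\rangle}(s^1_xs^1_y+s^2_xs^2_y)+2\sum_{x,y}\Phi(x-y)s^3_xs^3_y ,
$$
where $\Phi$ has Fourier transform $\phi=V_c\hat w_{1/L}-g\hat w_\kappa$.

By (2), $\phi$ is $O(\eta)$ plus a nonnegative function. That function is at most $4V_cL$ at $k=0$, and elsewhere at most
$$
\frac{2\pi(V_c-g)}{|k|}+g\min\Big(\frac{2\pi}{|k|},\frac{4\kappa}{k^2}\Big).
$$
With norms taken in the measure $L^{-2}\sum_k$, it follows for large $L$ that
$$
\phi\ge-C\eta,\qquad\|\phi\|_{3/2}\le C\eta. \tag{18}
$$
From here on the constants are absolute.

The key observation is that $H$ is reflection positive, although the attraction alone has the wrong sign. For $V_c\ge g$ and $L>1/\kappa$, the kernel $\Phi$ is a positive mixture of periodized functions
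$$
K_0(m|x|)=\int\frac{dp}{2\sqrt{p^2+m^2}}\,e^{ipx_2-\sqrt{p^2+m^2}\,|x_1|}.
$$
Each is a positive semidefinite kernel between one half of the torus and its mirror image, because the exponentials and their periodic images factorize [12]. Rotate one half by $\pi$ about the 1-axis. All couplings across the cut then take the form $-\sum A\otimes A$ with real matrices $A$, and the terms within each half are unchanged.

Two standard consequences of this form follow [18]. First, some ground state has a positive semidefinite coefficient matrix between the two halves. Its trace is nonzero, so it has a component with $\sum s^3_x=0$. The half-filled ground state, which is unique by the Perron–Frobenius theorem, is therefore an absolute ground state.

Second, write $-s^1_xs^1_y=\frac12(s^1_x-s^1_y)^2-\frac14$. Replacing $s^1_x$ by $s^1_x-f_x$ in these squares cannot lower the ground energy, for any real $f$.

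Let $s_k=L^{-1}\sum_xs^1_xe^{ik\cdot x}$, $G(k)=\langle s_{-k}s_k\rangle$ and $\gamma_k=(\cos k_1+\cos k_2)/2$. To second order in $f$, the last statement bounds the inverse energy moment of $s_k$ by $1/[8(1-\gamma_k)]$. The Schwarz inequality gives, for $k\ne0$,
$$
G(k)^2\le\frac{\langle[s_{-k},[H,s_k]]\rangle}{16(1-\gamma_k)}=\frac{4(e_1-e_3\gamma_k)+X(k)}{16(1-\gamma_k)}. \tag{19}
$$
Here $e_i=\langle s^i_xs^i_y\rangle$ on a bond, with $e_2=e_1$. The long-range part of the double commutator is
$$
X(k)=\frac4{L^2}\sum_p\phi(k-p)G(p)-\sum_p\phi(p)S(p).
$$
It is unbounded at small $k$ when there is a condensate. However, $\|G\|_1=1/4$ and $\sum_pS(p)=1$, so (18) and Young's inequality give $\|X_+\|_{3/2}\le C\eta$ for its positive part.

Comparing with the state polarized along the 1-axis, and using (18), gives $e_1\ge\frac18-C\eta$. Anderson's inequality, after a sublattice rotation, gives $2e_1-e_3\le\frac38$. Together these imply $-e_3\le e_1+C\eta$.

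Insert (19) into the sum rule $e_1=L^{-2}\sum_k\gamma_kG(k)$ and drop the terms with $\gamma_k<0$. By Hölder's inequality the error terms contribute at most
$$
C\,\|(1-\gamma)^{-1/2}\|_{3/2}\,\|X_++\eta\|_{3/2}^{1/2}\le C\sqrt\eta ,
$$
where $k=0$ is omitted. Therefore
$$
\frac{G(0)}{L^2}\ge e_1-\frac I2\sqrt{e_1}-C\sqrt\eta-o(1),\qquad I=\int\frac{d^2k}{(2\pi)^2}\,(\gamma_k)_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}} .
$$
This is the integral of Ref. [18], with value $I=0.646\ldots<0.65$. The function $e_1-0.325\sqrt{e_1}$ is increasing for $e_1>0.03$ and exceeds $0.01$ at $e_1=1/8$. Since $P=2G(0)/L^2$, we obtain $\liminf P\ge0.02-C\sqrt\eta$. Result C follows for small enough $\eta_0$.

In summary, the outcome of frustrating complete phase separation depends on the strength of the repulsion. A weak $1/r$ term produces a charge modulation of full amplitude and leaves at most a vanishingly small condensate. This establishes in the bulk limit, with rates, the trend seen in Ref. [4]. In the t-U-V model the modulation is a stripe pattern with a known width. A finite $1/r$ term can instead produce superconductivity far inside the formerly separated region, so the generic phase diagram proposed in Ref. [4] has exceptions.

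The results have definite limits. Result A does not exclude weak superconductivity on the domain walls, and it does not cover one dimension or separation into a partially filled phase. Result B concerns the limit $V_c\to0$ and does not assert Bragg peaks at fixed $V_c$. In Result C the pairs are preformed and the attraction has a specially chosen shape. There the Coulomb force restores phase coherence, and whether it can do so in the cuprates remains open.
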